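\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,mathrsfs,bm}
\usepackage{hyperref}

\numberwithin{equation}{section}

\swapnumbers
\theoremstyle{plain}
\newtheorem*{theoremu}{Theorem}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{proposition}[subsubsection]{Proposition}
\newtheorem{corollary}[subsubsection]{Corollary}
\newtheorem{lemma}[subsubsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsubsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsubsection]{Remark}

\newcommand{\D}{\mathbb{D}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sF}{\mathscr{F}}
\newcommand{\sG}{\mathscr{G}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bC}{\mathbf{C}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\dlog}{\mathrm{d}\!\log}
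\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cl}[1]{\overline{\{#1\}}}
\newcommand{\tate}[1]{\langle #1\rangle}
\newcommand{\weak}[1]{\langle #1\rangle^\dagger}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\colim}{colim}

\title{A short construction of the trace map on analytic adic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Abe and Lazda on the existence and uniqueness of trace maps for smooth morphisms of overconvergent germs of adic spaces that are partially proper in the sense of Kiehl. The trace is built out of Gysin maps alone. Its properties follow from the transitivity of these maps and the cohomology of the projective line. The base need not be finite dimensional.
\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

Serre duality in non-Archimedean geometry rests on a trace map on the top compactly supported cohomology of the canonical sheaf. For rigid analytic varieties over a field, this map was constructed by Chiarellotto \cite{Chi90}, van der Put \cite{vdP92} and Beyer \cite{Bey97}. With rigid cohomology in view, Abe and Lazda \cite{AL20} extended it to analytic adic spaces, and to germs of these along closed subsets that are stable under generalisation. Such germs are called overconvergent.

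The purpose of this article is to give a simpler proof of their theorem. Call a morphism of overconvergent germs \emph{admissible} if it is smooth, of constant relative dimension, and partially proper in the sense of Kiehl (Definition \ref{defn: admissible}).

\begin{theoremu}[\ref{prop: trace}, \ref{prop: composition}, \ref{prop: disc}, \ref{prop: de Rham}, \ref{prop: unique}]
There is exactly one family of $\cO_Y$-linear maps
\[ \Tr_{X/Y}\colon \bR^df_!\omega_{X/Y}\to\cO_Y, \]
indexed by the admissible morphisms $f\colon X\to Y$, with $d$ the relative dimension of $f$, that has the following properties.
\begin{enumerate}
\item It is compatible with restriction to open subsets of $Y$, and with composition.
\item The trace of an open immersion is the adjunction map $f_!\cO_X\to\cO_Y$.
\item Let $u\colon Z=V(t)\to X$ be a hypersurface, smooth over $Y$, and let $\alpha\colon u_*\omega_{Z/Y}\to\omega_{X/Y}[1]$ classify the extension
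\[ 0\to\omega_{X/Y}\overset{t}{\longrightarrow}\omega_{X/Y}\to u_*\omega_{Z/Y}\to0. \]
Then $\Tr_{Z/Y}=\Tr_{X/Y}\circ\bR^{d-1}f_!(\alpha)$.
\item Let $X$ be the open unit disc over $Y=\Spa(R,R^+)$, with co-ordinate $z$. On $\rH^1_c(X/Y,\omega_{X/Y})\cong R\weak{z^{-1}}\,\dlog z$, the trace sends $\sum_{i\leq0}r_iz^i\,\dlog z$ to $r_0$.
\end{enumerate}
Each $\Tr_{X/Y}$ is induced by a unique morphism $\bR f_!\Omega^\bullet_{X/Y}[2d]\to\cO_Y$ in the derived category of $\cO_Y$-modules. The family is already determined by \textup{(1)--(3)}, and this remains true if only finite dimensional bases are allowed.
\end{theoremu}

For finite dimensional bases this is the main theorem of \cite{AL20}. The proof there, like van der Put's, combines two operations: pushforward along a closed immersion into an open polydisc, and a residue on the polydisc, defined on Laurent series. Much of the work goes into showing that the two interact correctly.

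We keep only the first operation. An immersion $u$ between smooth, partially proper $Y$-germs induces a Gysin map $u_\#$ between the complexes $\bR f_!\omega[d]$, and $(vu)_\#=v_\#u_\#$. For the zero section $0\colon Y\to(\PP^1_Y)^N$, the map $0_\#$ is invertible. So if $a$ is an immersion of $X$ into the open unit polydisc, viewed inside $(\PP^1_Y)^N$, we can put
\[ \Tr_{X/Y}:=0_\#^{-1}\circ a_\#. \]
Independence of $a$, property (3) and compatibility with composition then follow in a few lines from $(vu)_\#=v_\#u_\#$. The only explicit cohomology computation in the construction is the \v{C}ech complex of $\PP^1$.

This removes several steps from the proof in \cite{AL20}: Theorems A and B for quasi-Stein spaces, the compactly supported cohomology of polydiscs, the behaviour of residues under a change of co-ordinates, duality for closed immersions, and the commutation of residues with Gysin maps. We also treat germs and adic spaces at the same time, and we glue without hypercovers or unbounded complexes. No result of \cite{AL20} is assumed. The general facts about adic spaces and their topology that we quote are stated in \S\ref{sec: facts top} and \S\ref{sec: facts germs}.

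Several of the ideas are borrowed. The formula $0_\#^{-1}a_\#$, and the proof that it is independent of $a$, are modelled on the topological index of Atiyah and Singer \cite[\S3]{AS68}. Van der Put also compares two embeddings through their product. Obtaining the trace of a projective bundle by inverting a cycle class is standard in other settings, see \cite{Deg08} and \cite[\S5.6]{Zav23}. Our Gysin map is a form of the fundamental local isomorphism of \cite[III.7]{Har66}. The vanishing theorem of \S\ref{sec: kiehl} is proved by a shortened form of the argument of \cite[\S4]{AL20}, which builds on \cite{Ber93}. Its use for gluing traces is the usual one, compare \cite[\S6.1]{LRZ24}.

We do not discuss duality. Over a field, Beyer obtains it from finite maps to polydiscs and local cohomology (see also \cite{Mal23}). Soor \cite{Soo26} has recently proved Grothendieck duality for smooth, Kiehl partially proper morphisms over a field, using a six-functor formalism for Ind-Banach modules and deformation to the normal cone. None of these tools is needed here.

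The article is organised as follows. In \S\ref{sec: top} we recall some topology, and in \S\ref{sec: germs} we deduce that proper pushforwards compose. In \S\ref{sec: kiehl} we describe admissible morphisms locally, and prove the vanishing and gluing theorem. Gysin maps are constructed in \S\ref{sec: gysin}, and the trace in \S\ref{sec: trace}.

\subsection*{Notation and conventions}

Adic spaces are locally of the form $\Spa(R,R^+)$ with $R$ a complete, strongly Noetherian Tate ring. Such an affinoid is called Tate, and $\varpi$ denotes a topologically nilpotent unit of $R$. We write $\B^N_Y$ and $\D^N_Y$ for the closed and open unit polydiscs over $Y$. The latter is the locus where the co-ordinates are topologically nilpotent. Both are open in
\[ P^N_Y:=\PP^1_Y\times_Y\cdots\times_Y\PP^1_Y\qquad(N\text{ factors}). \]
For $f\colon X\to Y$ and $V\subset Y$ we put $X_V=f^{-1}(V)$. If $\sF$ is a sheaf and $U$ is open, $\sF_U$ is the extension by zero of $\sF|_U$.

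Smooth morphisms have constant relative dimension, and $\omega$ is the sheaf of relative forms of top degree. The signs implicit in the theorem are fixed as follows. For smooth morphisms $X\overset{f}{\to}Y\to Z$, we identify $f^*\omega_{Y/Z}\otimes\omega_{X/Y}$ with $\omega_{X/Z}$ by the wedge product, in that order. The surjection in (3) is $\eta\wedge\rd t\mapsto\eta|_Z$. The map $C\to A[1]$ classifying an extension $0\to A\to B\to C\to0$ is given by the inclusion of the degree one term of the resolution $[B\to C]$ of $A$. The identification in (4) is the boundary map of cohomology with supports, and is recalled in \S\ref{sec: disc}. Reversing the last two signs together replaces $\Tr_{X/Y}$ by $(-1)^d\Tr_{X/Y}$.

\section{Topological preliminaries}\label{sec: top}

In this section we relate cohomology with quasi-compact supports to cohomology on a locally compact space.

\subsection{Valuative spaces}\label{sec: facts top}

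A locally spectral space $X$ is \emph{valuative} if the set $G(x)$ of generalisations of each point $x$ is a chain. Each point then has a unique maximal generalisation. We write $\nu\colon X\to[X]$ for the resulting map onto the set of maximal points, which carries the quotient topology. Its fibre over $x$ is $\cl{x}$. The space $X$ is \emph{taut} if it is quasi-separated and its quasi-compact subsets have quasi-compact closures. We quote four facts.
\begin{itemize}
\item[(T1)] On a spectral space, cohomology commutes with filtered colimits. If $T$ is a cofiltered intersection of quasi-compact opens $U_i$, then every neighbourhood of $T$ contains some $U_i$, and $\rH^q(T,\sF)=\colim_i\rH^q(U_i,\sF)$ \cite[Chapter 0, \S\S2.2, 3.1]{FK18}.
\item[(T2)] If $X$ is taut and valuative, then $[X]$ is locally compact Hausdorff, $\nu$ is closed, and the preimage under $\nu$ of a compact set is quasi-compact \cite[Chapter 0, \S2.5]{FK18}.
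\item[(T3)] On a locally compact Hausdorff space, $\rH^q_c$ commutes with filtered colimits \cite[II.4.12]{God58}.
\item[(T4)] If $X$ is a taut rigid analytic variety of dimension at most $d$ over a complete non-Archimedean field, then $\rH^q_c([X],-)=0$ for $q>d$. Indeed, $[X]$ is the associated Berkovich space \cite[Proposition 8.3.1]{Hub96}, whose compact analytic domains have topological dimension at most $d$ \cite[Proposition 1.2.18]{Ber93}.
\end{itemize}

\subsection{Cohomology with quasi-compact supports}

We write $\Gamma_c$ for sections with quasi-compact support, and $\rH^q_c$ for its derived functors. As for any family of supports, flasque sheaves are $\Gamma_c$-acyclic.

\begin{lemma}\label{lemma: nu}
Let $X$ be a taut valuative space, $X'\subset X$ an open subset whose inclusion is quasi-compact, and $\nu'\colon X'\to[X]$ the restriction of $\nu$. For every sheaf $\sF$ on $X'$ and every $x\in[X]$,
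\[ \Gamma_c(X',\sF)=\Gamma_c([X],\nu'_*\sF),\qquad(\bR^q\nu'_*\sF)_x=\rH^q(\cl{x}\cap X',\sF). \]
\end{lemma}

\begin{proof}
A section with quasi-compact support $K$, viewed as a section of $\nu'_*\sF$, vanishes off the compact set $\nu(K)$. Conversely, if it vanishes off a compact set $C\subset[X]$, its support is closed in $\nu^{-1}(C)\cap X'$, which is quasi-compact by (T2).

Since $\nu$ is closed, the preimages of the neighbourhoods of $x$ are cofinal among the neighbourhoods of $\cl{x}$. So are the quasi-compact open neighbourhoods of $\cl{x}$, and their intersection is $\cl{x}$, because this set is quasi-compact and stable under generalisation. Now intersect with $X'$ and apply (T1).
\end{proof}

\begin{corollary}\label{cor: colimits}
On a taut valuative space $X$, the functors $\rH^q_c(X,-)$ commute with filtered colimits.
\end{corollary}

\begin{proof}
As $\nu_*$ preserves injectives, there is a spectral sequence $\rH^p_c([X],\bR^q\nu_*\sF)\Rightarrow\rH^{p+q}_c(X,\sF)$. Its initial terms commute with filtered colimits, by (T3) and by (T1) for the spectral spaces $\cl{x}$.
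\end{proof}

\section{Germs and their proper pushforwards}\label{sec: germs}

We now recall the setting of \cite{AL20}, and prove the one formal property of $\bR f_!$ that we need.

\subsection{Overconvergent germs}\label{sec: facts germs}

A \emph{germ} is a closed subset $X$ of an adic space $\bm X$, where $\bm X$ may be replaced by any open neighbourhood of $X$. Its structure sheaf is $\cO_{\bm X}|_X$. \emph{All our germs are overconvergent}, that is, $X$ is stable under generalisation in $\bm X$. Their underlying spaces are valuative, and morphisms are spectral maps that preserve maximal points.

A morphism $f\colon X\to Y$ is smooth if it has a smooth representative $\bm f\colon\bm X\to\bm Y$ with $X=\bm f^{-1}(Y)$. In particular, overconvergence of $Y$ implies that of $X$. The sheaves $\Omega^p_{X/Y}$ are restricted from $\bm X$. An \emph{immersion} of smooth $Y$-germs is a $Y$-morphism represented by a locally closed immersion of adic spaces. It is called closed if its image is closed. Proper and partially proper morphisms are those of \cite[\S1.10]{Hub96}. We quote the following from Huber's work.
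\begin{itemize}
\item[(H1)] The sheaf attached to a finite module on a Tate affinoid has no higher cohomology. Closed analytic subspaces of a Tate affinoid are the affinoids defined by ideals \cite[\S2]{Hub94}, \cite[\S1.4]{Hub96}.
\item[(H2)] (Jacobian criterion.) Let $X\to X'$ be an immersion of smooth $Y$-germs, of codimension $c$. Near each point of $X$, its ideal is generated by $c$ functions with linearly independent differentials. Conversely, functions with linearly independent differentials define a smooth, hence flat, morphism to affine space over $Y$ \cite[\S\S1.6, 1.7]{Hub96}.
\item[(H3)] Partially proper morphisms are separated, are stable under composition and base change, and lift specialisations. The preimage of a taut open set under such a morphism is taut, and a closed subset of the source is proper over the target exactly when it is quasi-compact over the target. A $Y$-morphism between partially proper $Y$-germs is partially proper. So are closed immersions, inclusions of open subsets stable under specialisation, and the projections from $\D^N_Y$ and $P^N_Y$ to $Y$ \cite[\S\S1.3, 1.10, Lemma 5.1.4]{Hub96}.
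\end{itemize}

In the situation of (H2), a \emph{system of equations} for $X$ on an open set $W\subset X'$ is a sequence $t=(t_1,\ldots,t_c)$ in $\cO(W)$, with differentials independent at every point, such that $X\cap W=V(t)$ as ringed spaces. It gives a chain
\begin{equation}\label{eqn: chain}
X\cap W=W_c\subset\cdots\subset W_1\subset W_0=W,\qquad W_k=V(t_1,\ldots,t_k).
\end{equation}
By (H2), each $W_k$ is smooth over $Y$, and $t_{k}$ is not a zero divisor on $W_{k-1}$.

\subsection{Composition of proper pushforwards}

Let $f\colon X\to Y$ be partially proper. Following \cite{vdP92,Hub96,AL20}, let $f_!\sF\subset f_*\sF$ be the sheaf of sections with proper support, and $\bR f_!$ the derived functor on bounded below complexes. By (H3),
\[ (f_!\sF)(V)=\Gamma_c(X_V,\sF) \]
for every spectral open $V\subset Y$. Hence flasque sheaves are $f_!$-acyclic, and it does not matter whether $f_!$ is derived on abelian sheaves or on modules. Clearly $\bR f_!$ commutes with tensoring by a vector bundle on $Y$. If $f$ is an immersion, $f_!$ is the exact functor of extension by zero.

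\begin{proposition}\label{prop: pushforwards compose}
If $f\colon X\to Y$ and $g\colon Y\to Z$ are partially proper, then $(gf)_!=g_!f_!$, and the canonical map $\bR(gf)_!\to\bR g_!\bR f_!$ is an isomorphism.
\end{proposition}

\begin{proof}
Work over a spectral open subset of $Z$, so that $X$ and $Y$ are taut. Let $K$ run over the quasi-compact closed subsets of $X$, and let $\underline\Gamma_K\sF$ be the sheaf of sections supported in $K$. Then
\[ f_!\sF=\colim_Kf_*\underline\Gamma_K\sF. \]
Indeed, for $V\subset Y$ quasi-compact open, each $K\cap X_V$ is quasi-compact, and each quasi-compact subset of $X_V$ lies in some $K$. The sheaf $f_*\underline\Gamma_K\sF$ is supported on the quasi-compact set $\overline{f(K)}$. Corollary \ref{cor: colimits} therefore gives $\Gamma_c(Y,f_!\sF)=\colim_K\Gamma_K(X,\sF)=\Gamma_c(X,\sF)$. If $\sF$ is flasque then so is each $f_*\underline\Gamma_K\sF$, and the same corollary gives $\rH^q_c(Y,f_!\sF)=0$ for $q>0$. Thus $f_!\sF$ is $g_!$-acyclic.
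\end{proof}

\section{Kiehl partial properness, vanishing and gluing}\label{sec: kiehl}

In this section we show that maps out of $\bR^df_!\omega_{X/Y}$ can be constructed and compared locally on $X$.

\subsection{Local structure}

\begin{definition}\label{defn: admissible}
A partially proper morphism $f\colon X\to Y$ is \emph{partially proper in the sense of Kiehl} if $X$ is covered by open sets $U$, each having a closed immersion over $Y$ into some $\D^N_V$ with $V\subset Y$ open. It is \emph{admissible} if it is also smooth.
\end{definition}

Products of admissible $Y$-germs are admissible, and so are their smooth closed subspaces. Locally on $Y$, the line $\PP^1_Y$ is covered by the open unit discs with co-ordinates $\varpi z$ and $\varpi z^{-1}$, so $P^N_Y$ is admissible.

\begin{remark}\label{rem: graph}
Let $f\colon X\to Y$ be a morphism of partially proper $Z$-germs, and $a\colon X\to\D^N_Z$ a closed immersion. Then $(f,a)\colon X\to\D^N_Y$ is a closed immersion, since it is the graph of $f$ followed by a base change of $a$.
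\end{remark}

\begin{lemma}\label{lemma: local}
Suppose that $\bm Y=\Spa(R,R^+)$ is a Tate affinoid. Let $X\to\D^N_Y$ be a closed immersion with $X$ smooth over $Y$, and let $x\in X$ be a maximal point.
\begin{enumerate}
\item The set $\cl{x}$ is a cofiltered intersection of affinoid open subsets of $\bm X$.
\item There is an open neighbourhood $W$ of $\cl{x}$ in $\D^N_Y$ that carries a system of equations for $X$, and that has a closed immersion into an open unit polydisc over $Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Note that $\cl{x}$ is also the closure of $x$ in $\B^N_{\bm Y}$. Let $\Sigma$ be the set of expressions $s=p^{\pm1}$, with $p\in R[z_1,\ldots,z_N]$, such that $|s(x)|<1$. For a finite subset $S\subset\Sigma$ containing all the $z_k$, consider the rational subset
\[ \bm A_S=\{\,|s|\leq1\text{ for all }s\in S\,\}\subset\B^N_{\bm Y}, \]
where $|p^{-1}|\leq1$ means $|p|\geq1$. The functions in $S$ give a closed immersion $\bm A_S\to\B^{|S|}_{\bm Y}$, whose image has equations $w_s=p(z)$ or $w_sp(z)=1$. Let $\bm W_S\subset\bm A_S$ be the preimage of $\D^{|S|}_{\bm Y}$. Whether a function is non-zero, or topologically nilpotent, at a point depends only on the maximal generalisation of that point. Hence $\cl{x}\subset\bm W_S$.

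We claim that $\bigcap_S\bm A_S=\cl{x}$. As the $\bm A_S$ are open, it suffices to exclude each maximal point $x'\neq x$. Normalise the two real valuations to agree on $\varpi$. They differ on some polynomial $p$. After replacing $p$ by a suitable $\varpi^mp^n$, the number $1$ lies strictly between $|p(x)|$ and $|p(x')|$. Then one of $p^{\pm1}$ belongs to $\Sigma$ and excludes $x'$.

By (T1), any neighbourhood of $\cl{x}$ contains $\bm A_S$ for all large $S$. In particular, for large $S$, the space $\bm X\cap\bm A_S$ is the closed subspace of $\bm A_S$ defined by an ideal $I\subset\cO(\bm A_S)$. It is therefore affinoid, which proves (1).

By (H2) we can choose $t_1,\ldots,t_c\in I$ that generate the ideal of $\bm X$ at $x$ and have independent differentials there. Nakayama's lemma gives $h\in\cO(\bm A_S)$ with $h(x)\neq0$ and $hI\subset(t)$. Multiply $h$ by a $c\times c$ minor of the Jacobian matrix of $t$ that is non-zero at $x$. Then $\{h\neq0\}$ is a neighbourhood of $\cl{x}$, so $h$ becomes a unit after enlarging $S$. Now $W=\bm W_S\cap\D^N_Y$ satisfies (2).
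\end{proof}

\subsection{Vanishing and gluing}

Let $f\colon X\to Y$ be admissible. A \emph{patch} is a pair $(U,V)$, where $V\subset Y$ is open and $U$ is an open subset of $X_V$ stable under specialisation in $X_V$. Equivalently, $f$ induces a partially proper map $f_U\colon U\to V$. The pairs in Definition \ref{defn: admissible} are patches, and the intersection of two patches is a patch. By Proposition \ref{prop: pushforwards compose} there is a natural map
\[ \bR^qf_{U!}(\sF|_U)=(\bR^qf_!\sF_U)|_V\to(\bR^qf_!\sF)|_V. \]
Composing with it, we can \emph{restrict} a map $\bR^qf_!\sF\to\cO_Y$ to any patch.

\begin{theorem}\label{theo: gluing}
Let $f\colon X\to Y$ be admissible of relative dimension $d$, and let $\sF=\Omega^p_{X/Y}$.
\begin{enumerate}
\item We have $\bR^qf_!\sF=0$ for $q>d$.
\item Let $(U_i,V_i)$ be patches with $X=\bigcup_iU_i$. Any linear maps $\bR^df_{U_i!}(\sF|_{U_i})\to\cO_{V_i}$ that agree on the patches $(U_i\cap U_j,V_i\cap V_j)$ are the restrictions of a unique linear map $\bR^df_!\sF\to\cO_Y$.
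\end{enumerate}
\end{theorem}

\begin{proof}
For (2), it suffices by adjunction to prove the exactness of
\begin{equation}\label{eqn: cosheaf}
\bigoplus_{i,j}(\bR^df_!\sF_{U_i\cap U_j})_{V_i\cap V_j}\to\bigoplus_i(\bR^df_!\sF_{U_i})_{V_i}\to\bR^df_!\sF\to0.
\end{equation}
So both claims concern the stalks at a point $y\in Y$. We may assume that $Y$ is spectral, and hence that $X$ is taut.

Let $V$ run over the quasi-compact open neighbourhoods of $y$. For a sheaf $\sG$ on $X$, define a sheaf on $[X]$ by $\Phi(\sG)=\colim_V(\nu|_{X_V})_*(\sG|_{X_V})$. By Lemma \ref{lemma: nu} and (T3), we have $(f_!\sG)_y=\Gamma_c([X],\Phi(\sG))$, and $\Phi$ takes flasque sheaves to $\Gamma_c$-acyclic ones. Using Lemma \ref{lemma: nu} and (T1) to compute stalks, we get
\begin{equation}\label{eqn: stalk}
(\bR f_!\sG)_y=\bR\Gamma_c([X],\bR\Phi(\sG)),\qquad\bR^q\Phi(\sG)_x=\rH^q(T_x,\sG),
\end{equation}
where $T_x=\cl{x}\cap f^{-1}(G(y))$.

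Let $y_0$ be the maximal generalisation of $y$. The set $T_x$ is empty unless $x$ lies in the closed subset $B\subset[X]$ of maximal points above $y_0$. The fibre $X_{y_0}$ is a smooth taut rigid variety over the completed residue field of $y_0$, of dimension at most $d$. The continuous bijection $[X_{y_0}]\to B$ is proper, since for compact $C$ the set $\nu^{-1}(C)\cap X_{y_0}$ is an intersection of quasi-compact opens of the spectral space $\nu^{-1}(C)$. It is therefore a homeomorphism, and (T4) gives $\rH^q_c(B,-)=0$ for $q>d$.

If $(U,V)$ is a patch with $y\in V$, then $B\cap U$ is open in $B=[X_{y_0}]$. For $x\in B$, the set $T_x$ is contained in $U$ if $x\in U$, and is disjoint from $U$ otherwise. Moreover, every $x\in B$ specialises to a point above $y$, by (H3). So in any covering of $X$ by patches, those with $y\in V$ already cover $B$.

In particular, each $x\in B$ lies in a patch as in Definition \ref{defn: admissible} with $y\in V$ and $\bm V$ a Tate affinoid. As $Y$ is overconvergent, $G(y)$ is the intersection of the rational neighbourhoods of $y$ in $\bm V$. By Lemma \ref{lemma: local}(1), $T_x$ is then a cofiltered intersection of affinoid opens of $\bm X$. Hence $\rH^q(T_x,\sF)=0$ for $q>0$, by (H1) and (T1).

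Put $\mathscr E=\Phi(\sF)|_B$. For every patch $(U,V)$ with $y\in V$, formula \eqref{eqn: stalk} now gives
\[ (\bR^qf_!\sF_U)_y=\rH^q_c(B,\mathscr E_{B\cap U}). \]
Taking $U=X$ proves (1). The stalk of \eqref{eqn: cosheaf} is obtained by applying $\rH^d_c(B,-)$ to the exact sequence
\[ \bigoplus_{i,j}\mathscr E_{B\cap U_i\cap U_j}\to\bigoplus_i\mathscr E_{B\cap U_i}\to\mathscr E\to0, \]
in which only the indices with $y\in V_i$ and $y\in V_j$ are kept. This functor is right exact and commutes with direct sums, which proves (2).
\end{proof}

\section{Gysin maps}\label{sec: gysin}

In this section we construct Gysin maps, and show that they are invertible for sections of the projective line.

\subsection{Immersions of smooth germs}

Let $u\colon X\to X'$ be an immersion of smooth $Y$-germs, of codimension $c$, and write $u_!$ for extension by zero. We omit the base from $\omega$, and suppress pushforward along closed immersions. Given a system of equations $t$ on $W\subset X'$, each step of the chain \eqref{eqn: chain} has a classifying map $\alpha\colon\omega_{W_k}\to\omega_{W_{k-1}}[1]$, as in the introduction. Denote their composite by
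\[ \alpha_t\colon\omega_{X\cap W}\to\omega_W[c]. \]

\begin{proposition}\label{prop: gysin}
There is a unique morphism $\gamma_u\colon u_!\omega_X\to\omega_{X'}[c]$ in $\bD(\cO_{X'})$ that restricts to $\alpha_t$ for every system of equations $t$. Moreover:
\begin{enumerate}
\item if $v\colon X'\to X''$ is a second immersion, then $\gamma_{vu}=\gamma_v[c]\circ v_!(\gamma_u)$;
\item if $Y$ is smooth over $Z$, then $\gamma_u$ relative to $Z$ is obtained from $\gamma_u$ relative to $Y$ by tensoring with the pullback of $\omega_{Y/Z}$.
\end{enumerate}
\end{proposition}

\begin{proof}
By adjunction, we may replace $X'$ by the largest open set in which $X$ is closed. Let $t$ be a system of equations on $W$, and $K(t)$ its Koszul complex, on generators $e_1,\ldots,e_c$ of degree $-1$. Then $K(t)\otimes\omega_W$ resolves $\omega_{X\cap W}$, with augmentation
\[ \rho_t\colon\eta\wedge\rd t_c\wedge\cdots\wedge\rd t_1\mapsto\eta|_X. \]
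As $K(t)$ is self-dual, it follows that $\mathscr Ext^q(\omega_X,\omega_{X'})=0$ for $q<c$. Morphisms $\omega_X\to\omega_{X'}[c]$ are therefore the sections of the sheaf $\mathscr Ext^c(\omega_X,\omega_{X'})$, and can be constructed and compared locally around points of $X$. It remains to see that $\alpha_t$ is locally independent of $t$.

Splicing the extensions that define $\alpha_t$ gives the resolution
\[ \omega_{W_0}\overset{t_1}{\longrightarrow}\omega_{W_0}\overset{t_2}{\longrightarrow}\omega_{W_1}\overset{t_3}{\longrightarrow}\cdots\overset{t_c}{\longrightarrow}\omega_{W_{c-1}} \]
of $\omega_{W_c}$. The Koszul resolution maps to this one by taking, in degree $-m$, the coefficient of $e_{c-m+1}\wedge\cdots\wedge e_c$. So, up to a sign depending only on $c$, the map $\alpha_t$ is the projection of $K(t)\otimes\omega_W$ onto its term $\omega_W$ in degree $-c$.

Near a point of $X$, a second system has the form $t'=At$. Since $\rd t'=A\,\rd t$ along $X$, the matrix $A$ is invertible near that point, and $\rho_t=\det(A)\rho_{t'}$. The isomorphism $K(t')\to K(t)$ induced by $A$ is $1$ in degree $0$ and $\det(A)$ in degree $-c$. Dividing it by $\det(A)$, we get a map of resolutions that respects the augmentations and is the identity in degree $-c$. Hence $\alpha_t=\alpha_{t'}$.

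Claims (1) and (2) can also be checked locally around points of $X$. For (1), follow equations for $X'$ in $X''$ by lifts of equations for $X$ in $X'$. Both sides are then the same composite of maps $\alpha$. For (2), the extensions relative to $Z$ are those relative to $Y$ tensored with $\omega_{Y/Z}$. No sign appears, as forms from the base stand on the left and $\rd t$ stands on the right.
\end{proof}

For an open immersion, $\gamma_u$ is the adjunction map. For a smooth divisor $X\subset X'$, it classifies the residue sequence
\[ 0\to\omega_{X'}\to\omega_{X'}(X)\to\omega_X\to0,\qquad\eta\wedge\dlog t\mapsto\eta|_X. \]

\subsection{Gysin maps on proper pushforwards}

For $f\colon X\to Y$ smooth and partially proper, of relative dimension $d$, put
\[ \bC(X/Y):=\bR f_!\omega_{X/Y}[d]\in\bD^+(\cO_Y). \]
Thus $\bC(Y/Y)=\cO_Y$. An immersion $u\colon X\to X'$ between such $Y$-germs is partially proper. By Propositions \ref{prop: pushforwards compose} and \ref{prop: gysin}(1), the $\gamma_u$ induce maps
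\begin{equation}\label{eqn: functorial}
u_\#\colon\bC(X/Y)\to\bC(X'/Y),\qquad(vu)_\#=v_\#u_\#.
\end{equation}
These commute with restriction to open subsets of $Y$.

For $g\colon Y\to Z$ smooth and partially proper, of relative dimension $e$, define the functor $\Psi_g:=\bR g_!(\omega_{Y/Z}\otimes-)[e]$. By Propositions \ref{prop: pushforwards compose} and \ref{prop: gysin}(2),
\begin{equation}\label{eqn: base}
\Psi_g\bC(X/Y)=\bC(X/Z),\qquad\Psi_g(u_\#)=u_\#.
\end{equation}

\subsection{The projective line}

\begin{lemma}\label{lemma: line}
Let $\pi\colon\PP^1_Y\to Y$ be the projection. Then $\bR\pi_*\cO=\cO_Y$. For a section $a\colon Y\to\D^1_Y\subset\PP^1_Y$, the map $a_\#\colon\cO_Y\to\bC(\PP^1_Y/Y)$ is an isomorphism, and is independent of $a$.
\end{lemma}

\begin{proof}
Here $\pi_!=\pi_*$. Let $\mathscr L$ be the sheaf of relative $1$-forms with at most a simple pole along the zero section. Over a Tate affinoid $\Spa(R,R^+)$, cover $\PP^1$ by $\{|z|\leq1\}$ and $\{|z|\geq1\}$. The \v{C}ech complexes of $\cO$ and of $\mathscr L$, the latter divided by $\dlog z$, are
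\[ R\tate{z}\oplus R\tate{z^{-1}}\to R\tate{z,z^{-1}},\qquad R\tate{z}\oplus z^{-1}R\tate{z^{-1}}\to R\tate{z,z^{-1}}. \]
The first map is surjective with kernel $R$, and the second is bijective. So $\bR\pi_*\cO=\cO$ and $\bR\pi_*\mathscr L=0$ over $\bm Y$. The same holds over $Y$, because by (T1) the stalks at $y$ are computed on $\pi^{-1}(G(y))$, and $G(y)$ is the same in $Y$ and in $\bm Y$. The residue sequence now shows that $0_\#$ is an isomorphism.

The form $\dlog(z-a)$ has simple poles along the disjoint sections $a$ and $\infty$, with residues $1$ and $-1$, and no other poles. Hence $a_\#-\infty_\#=0$ in $\rH^1(\PP^1_Y,\omega)=\mathrm{Hom}(\cO_Y,\bC(\PP^1_Y/Y))$, for every $a$.
\end{proof}

\begin{corollary}\label{cor: graph}
Let $X$ be smooth and partially proper over $Y$, and let $a\colon X\to\D^N_Y$ be any $Y$-morphism. Then
\[ (\id,a)_\#\colon\bC(X/Y)\to\bC(X\times_YP^N_Y/Y) \]
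is an isomorphism, and is independent of $a$. In particular, $0_\#\colon\cO_Y\to\bC(P^N_Y/Y)$ is an isomorphism.
\end{corollary}

\begin{proof}
For $N=1$, apply Lemma \ref{lemma: line} over the base $X$, and then \eqref{eqn: base}. In general, $(\id,a)$ is the composite of the $N$ graphs $X\times_YP_Y^{k-1}\to X\times_YP_Y^k$ given by the co-ordinates of $a$.
\end{proof}

\section{The trace map}\label{sec: trace}

We can now prove the theorem of the introduction. If $X$ is admissible over $Y$, then $\bC(X/Y)$ lies in degrees $\leq0$, by Theorem \ref{theo: gluing}(1). Taking $\cH^0$ therefore identifies morphisms $\bC(X/Y)\to\cO_Y$ with linear maps $\bR^df_!\omega_{X/Y}\to\cO_Y$. We use the same notation for both.

\subsection{Construction}

Let $X$ be smooth and partially proper over $Y$. Suppose first that there is an immersion $a\colon X\to\D^N_Y$, not necessarily closed. View $a$ as an immersion into $P^N_Y$, and set
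\[ \Tr_a:=0_\#^{-1}\circ a_\#\colon\bC(X/Y)\to\cO_Y. \]

\begin{lemma}\label{lemma: independence}
The map $\Tr_a$ does not depend on $a$.
\end{lemma}

\begin{proof}
Let $b\colon X\to\D^M_Y$ be another immersion. The immersion $(a,b)\colon X\to P^N_Y\times_YP^M_Y$ factors as $(a\times\id)\circ(\id,b)$. By Corollary \ref{cor: graph}, its Gysin map is unchanged when $b$ is replaced by $0$. Write $\iota\colon P^N_Y\to P^N_Y\times_YP^M_Y$ for the immersion $(\id,0)$. Then
\[ (a,b)_\#=(a,0)_\#=\iota_\#a_\#=\iota_\#0_\#\Tr_a=(0,0)_\#\Tr_a. \]
By symmetry, $(a,b)_\#=(0,0)_\#\Tr_b$. As $(0,0)_\#$ is invertible, $\Tr_a=\Tr_b$.
\end{proof}

For any immersion $u$ into $X$ of a smooth, partially proper $Y$-germ, \eqref{eqn: functorial} gives
\begin{equation}\label{eqn: restrict}
\Tr_a\circ u_\#=\Tr_{au}.
\end{equation}

\begin{proposition}\label{prop: trace}
For every admissible $X\to Y$ there is a unique map $\Tr_{X/Y}$ whose restriction to a patch $(U,V)$ is $\cH^0(\Tr_a)$ whenever $a\colon U\to\D^N_V$ is an immersion. These maps commute with restriction to open subsets of $Y$, and satisfy $\Tr_{Y/Y}=\id$ and
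\begin{equation}\label{eqn: immersion}
\Tr_{X'/Y}\circ u_\#=\Tr_{X/Y}
\end{equation}
for every immersion $u\colon X\to X'$ of admissible $Y$-germs. In particular, they have properties \textup{(2)} and \textup{(3)}.
\end{proposition}

\begin{proof}
The patches in question cover $X$. By \eqref{eqn: restrict} and Lemma \ref{lemma: independence}, their traces agree on intersections, so Theorem \ref{theo: gluing}(2) gives $\Tr_{X/Y}$. Compatibility with open subsets of $Y$ and the equality $\Tr_{Y/Y}=\id$ follow from its characterisation.

To prove \eqref{eqn: immersion}, cover $X'$ by patches $(U',V)$ with immersions into polydiscs. The patches $(u^{-1}(U'),V)$ cover $X$, and on each of them \eqref{eqn: immersion} reduces to \eqref{eqn: restrict}. Property (2) is the case of an open immersion into $X'=Y$, and property (3) is the case of a hypersurface.
\end{proof}

\subsection{Compatibility with composition}

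The next statement completes property (1).

\begin{proposition}\label{prop: composition}
If $f\colon X\to Y$, $g\colon Y\to Z$ and $gf$ are admissible, then
\[ \Tr_{X/Z}=\Tr_{Y/Z}\circ\Psi_g(\Tr_{X/Y}). \]
\end{proposition}

\begin{proof}
By \eqref{eqn: base} and \eqref{eqn: immersion}, each side restricts on a patch for $gf$ as in Definition \ref{defn: admissible} to the corresponding map for that patch. By Theorem \ref{theo: gluing}(2) and Remark \ref{rem: graph}, we may therefore assume that there is a closed immersion $a\colon X\to\D^N_Y$.

By definition, $a_\#=0_\#\Tr_{X/Y}$ as maps into $\bC(P^N_Y/Y)$. Applying $\Psi_g$ gives
\[ a_\#=0_\#\circ\Psi_g(\Tr_{X/Y})\colon\bC(X/Z)\to\bC(P^N_Y/Z). \]
The germ $P^N_Y=Y\times_ZP^N_Z$ is admissible over $Z$. Compose both sides with $\Tr_{P^N_Y/Z}$, and apply \eqref{eqn: immersion} to the $Z$-immersions $a$ and $0$.
\end{proof}

\subsection{The open unit disc}\label{sec: disc}

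Let $Y=\Spa(R,R^+)$, and write $\D\subset\PP$ for $\D^1_Y\subset\PP^1_Y$. Let $K$ run over the closed subsets of $\PP$ that lie in $\D$ and contain the zero section. These are cofinal among the quasi-compact closed subsets of $\D$, so
\[ \rH^1_c(\D/Y,\omega)=\colim_K\rH^1_K(\D,\omega)=\colim_K\rH^1_K(\PP,\omega). \]
The ring of overconvergent series is $R\weak{z^{-1}}=\colim_K\cO(\PP\setminus K)$. (When $R$ is Tate, the discs $\{|z|^n\geq|\varpi|\}$ are cofinal among the sets $\PP\setminus K$, by (T1).) The boundary maps $\rH^0(\D\setminus K,\omega)\to\rH^1_K(\D,\omega)$ define
\[ \partial\colon R\weak{z^{-1}}\,\dlog z\to\rH^1_c(\D/Y,\omega). \]
This is the identification in property (4).

\begin{proposition}\label{prop: disc}
The map $\partial$ is bijective, and $\Tr_{\D/Y}\,\partial\bigl(\sum_{i\leq0}r_iz^i\,\dlog z\bigr)=r_0$.
\end{proposition}

\begin{proof}
By Lemma \ref{lemma: line}, $\rH^0(\PP,\omega)=0$, and $0_\#$ identifies $R$ with $\rH^1(\PP,\omega)$. By its definition, the trace is then the map $\rH^1_c(\D/Y,\omega)\to\rH^1(\PP,\omega)$ that forgets supports. The forms that are regular at infinity are those with $r_0=0$. The long exact sequences for cohomology of $\PP$ with supports in $K$ therefore give, in the colimit, an exact sequence
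\[ 0\to z^{-1}R\weak{z^{-1}}\,\dlog z\overset{\partial}{\longrightarrow}\rH^1_c(\D/Y,\omega)\overset{\Tr}{\longrightarrow}R. \]
In the residue sequence for the zero section of $\D$, the form $\dlog z$ lifts $1$. With our sign conventions this says that $\partial(\dlog z)=\alpha(1)$, which has trace $1$ by \eqref{eqn: immersion}. Both claims follow.
\end{proof}

\subsection{The de Rham complex}\label{sec: de Rham}

Call an immersion $U\to P^N_Y$ \emph{elementary} if it has the form
\[ U=W_c\subset\cdots\subset W_0=W\subset\D^N_Y\subset P^N_Y, \]
where the chain comes from a system of equations as in \eqref{eqn: chain}, and the open set $W$ has a closed immersion into an open unit polydisc over $Y$. The zero section is elementary. By Lemma \ref{lemma: local}(2), every admissible $Y$-germ is covered by patches $(U,V)$ that have an elementary immersion into some $P^N_V$.

\begin{proposition}\label{prop: de Rham}
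Let $f\colon X\to Y$ be admissible of relative dimension $d$. There is a unique morphism $\bR f_!\Omega^\bullet_{X/Y}[2d]\to\cO_Y$ in $\bD(\cO_Y)$ whose composite with $\bC(X/Y)\to\bR f_!\Omega^\bullet_{X/Y}[2d]$ is $\Tr_{X/Y}$.
\end{proposition}

\begin{proof}
Let $E(X)$ be the image of $\rd\colon\bR^df_!\Omega^{d-1}_{X/Y}\to\bR^df_!\omega_{X/Y}$. By Theorem \ref{theo: gluing}(1) and the Hodge to de Rham spectral sequence, $\bR f_!\Omega^\bullet_{X/Y}[2d]$ lies in degrees $\leq0$, and its $\cH^0$ is $\bR^df_!\omega_{X/Y}/E(X)$. So we only have to show that $\Tr_{X/Y}$ kills $E(X)$. By Theorem \ref{theo: gluing}(2) for $\Omega^{d-1}_{X/Y}$, we may assume that there is an elementary immersion $a\colon X\to P^N_Y$.

We claim that $a_\#$ maps $E(X)$ into $E(P^N_Y)$. The Gysin map of an open immersion clearly preserves $E$. For a smooth hypersurface $Z=V(t)\subset W$, consider the exact sequence
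\[ 0\to\Omega^\bullet_{W/Y}\to\Omega^\bullet_{W/Y}(\log Z)\to\Omega^{\bullet-1}_{Z/Y}\to0,\qquad\eta\wedge\dlog t\mapsto\eta|_Z. \]
Its maps commute with $\rd$, because $\dlog t$ is closed, and hence so do the connecting maps of its individual degrees. In top degree the connecting map is the Gysin map, so this too preserves $E$. The claim follows from \eqref{eqn: functorial}.

Finally, $E(P^N_Y)=0$. Indeed, $\Omega^{N-1}_{P^N_Y/Y}$ is the direct sum of the pullbacks of $\omega_{P^{N-1}_Y/Y}$ along the $N$ projections $P^N_Y\to P^{N-1}_Y$. By the first assertion of Lemma \ref{lemma: line}, each summand has the same higher direct images on $Y$ as $\omega_{P^{N-1}_Y/Y}$. These vanish in degree $N$, by Theorem \ref{theo: gluing}(1).
\end{proof}

\subsection{Uniqueness}

\begin{proposition}\label{prop: unique}
Any family $\Tr'$ with properties \textup{(1)--(3)} is equal to $\Tr$. The same holds for a family defined only over finite dimensional bases.
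\end{proposition}

\begin{proof}
Consider the immersions $u\colon X\to X'$ of admissible $Y$-germs such that $\Tr'_{X'/Y}\circ u_\#=\Tr'_{X/Y}$. This class is closed under composition, and by (3) it contains the inclusions of smooth hypersurfaces $V(t)$. It also contains every open immersion whose source has a closed immersion into some $\D^M_Y$. Indeed, such an open immersion is itself admissible by Remark \ref{rem: graph}, so (1) and (2) apply to it.

The class therefore contains every elementary immersion $a\colon U\to P^N_Y$, and in particular the zero section. Since $\Tr'_{Y/Y}=\id$ by (2), we get
\[ \Tr'_{U/Y}=\Tr'_{P^N_Y/Y}\circ a_\#=\Tr'_{P^N_Y/Y}\circ0_\#\circ\Tr_{U/Y}=\Tr_{U/Y}. \]
A general $X$ is covered by patches $(U,V)$ with elementary immersions, and each inclusion $U\to X_V$ lies in the class above, formed over $V$. So $\Tr'_{X/Y}$ and $\Tr_{X/Y}$ have the same restrictions to these patches. They are equal by Theorem \ref{theo: gluing}(2).

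The only bases used in this argument are germs smooth over $Y$, and these are finite dimensional when $Y$ is. Indeed, the cardinality of $G(x)$ is the rank of the valuation at $x$. Under a smooth morphism of relative dimension $n$, this exceeds the rank at the image point by at most $n$, by \'etale co-ordinates and Abhyankar's inequality.
\end{proof}

\begin{remark}
In Kiehl's condition one may ask, more strictly, that $Y$ have an open cover such that, over each member $V$, all of $X_V$ is covered by closed subspaces of polydiscs $\D^N_V$. The theorem holds for this class as well. Existence follows by restriction, and every auxiliary morphism in the proof of Proposition \ref{prop: unique} satisfies the stricter condition.
\end{remark}

\end{document}
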